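\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\UD}{\operatorname{UD}}
\newcommand{\sqf}{\operatorname{sqf}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title[Odd coefficients of characteristic polynomials]
{Odd coefficients of characteristic polynomials in division algebras of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
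Let $D$ be a central division algebra of even degree $n$ over a field of
characteristic $\neq 2$. Which coefficients of the reduced characteristic
polynomial of a nonzero element of $D$ can vanish simultaneously?
We show that positions $1,3,n-1$ are always possible, and that positions
$1,3,5$ are possible if $16\nmid n$. If $D\otimes D$ has index at most $2$, then
all odd positions are possible and $D$ has a subfield of degree $n/2$.
For the universal division algebra of degree $8$, these results and an
obstruction of Reichstein and Youssin decide every set of positions but one.
We show that the remaining case is equivalent to the existence of a subfield
of degree $4$, and leave it open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect.intro}

Let $D$ be a central division algebra of degree $n$ over a field $F$.
The reduced characteristic polynomial of $x\in D$ will be written as
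\begin{equation} \label{e.charpoly}
\Nrd(\lambda-x)=\lambda^n+\sigma^{(1)}(x)\lambda^{n-1}+\dots+\sigma^{(n)}(x)\, .
\end{equation}
Thus $\sigma^{(i)}$ is a form of degree $i$ on the $F$-vector space $D$. We use the
same notation for central simple algebras and, with the usual norm, for field
extensions. Call a set $I\subset\{1,\dots,n\}$ \emph{solvable in $D$} if the system
\begin{equation} \label{e.system}
\sigma^{(i)}(x)=0 \quad (i\in I)
\end{equation}
has a solution $x\neq 0$ in $D$. Much of what is known about the structure of
algebras of small degree comes from the solvability of particular sets.

\begin{example} \label{ex.prime}
For prime $n\neq\Char(F)$, the set $\{1,\dots,n-1\}$ is solvable in $D$ exactly when
$D$ is cyclic; see~\cite[Chapter XI]{albert-book}. This always holds for
$n=2$, for $n=3$ (Wedderburn~\cite{wedderburn}) and, by recent work of Belmans and
Van den Bergh~\cite{bv}, for $n=5$.
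\end{example}

\begin{example} \label{ex.albert}
(Albert~\cite{albert}) Every division algebra of degree $4$ contains a quadratic
extension of its center. When $\Char(F)\neq2$, this amounts to the solvability
of $\{1,3\}$.
\end{example}

\begin{example} \label{ex.haile}
The set $\{1,n-1\}$ is solvable in every degree (Haile~\cite{haile}). For odd
$n\geq3$, so are $\{1,2\}$ (Rowen~\cite{rowen}) and, more generally, $\{1,2,n-1\}$
(Belmans and Van den Bergh~\cite{bv}).
\end{example}

\begin{example} \label{ex.cubic}
If $n\geq4$ is a power of $2$ and $\Char(F)\neq2$, then $\{1,3\}$ is solvable. Indeed,
by Merkurjev's theorem $D$ splits over a tower of quadratic extensions, and a
cubic form that is isotropic over a quadratic extension is isotropic. This
argument applies only to a single cubic equation on a linear space.
\end{example}

In the opposite direction, Reichstein and Youssin~\cite[Corollary 1.6(a)]{ry} proved
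that no set containing a multiple of $\sqf(n)$ is solvable in the universal
division algebra $\UD(n)$, provided that the characteristic does not
divide $n!$. The results in Examples~\ref{ex.prime} and~\ref{ex.albert}, together with
primary decomposition, show that for $n\leq 6$ there is no other obstruction.
One would like to know whether this remains so in higher degrees. When $n$ is a
power of $2$, the question is whether every set of odd indices is solvable. We
know of no earlier result giving three vanishing odd coefficients in $\UD(8)$.

\subsection*{Notational conventions}
All fields have characteristic $\neq 2$. Unless stated otherwise, $D$ is a
central division $F$-algebra of even degree $n$; in particular, $F$ is infinite.
We write $D_L=D\otimes_F L$ and $D^{\otimes 2}=D\otimes_F D$. Subfields of $D$
are understood to contain $F$, and their degrees are taken over $F$.
As in~\cite{ry}, $\sqf(n)$ is the product of the primes dividing $n$, and $\UD(n)$
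is the division algebra generated by two generic $n\times n$-matrices over a
ground field $k$.

\subsection*{Main results}

\begin{thm} \label{thm.eight}
Let $D$ be a central division algebra of degree $8$. Every set of at most three
odd indices is solvable in $D$.
\end{thm}

\begin{cor} \label{cor.ud8}
Suppose $\Char(k)\nmid 8!$, and let $I$ be a subset of $\{1,\dots,8\}$ other than
$\{1,3,5,7\}$. Then $I$ is solvable in $\UD(8)$ if and only if all its elements
are odd.
\end{cor}

If $I$ contains an even number, it is not solvable by~\cite[Corollary 1.6(a)]{ry}.
Otherwise $I$ has at most three elements, and Theorem~\ref{thm.eight} applies. \qed

\smallskip
Theorem~\ref{thm.eight} is a consequence of two results in arbitrary even degree.

\begin{thm} \label{thm.index}
Let $D$ have even degree $n$, and let $e=\ind(D^{\otimes 2})$.

\smallskip
(a) If $4\nmid e$, then the set of all odd indices is solvable in $D$, and $D$
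contains a subfield of degree $n/2$.

\smallskip
(b) If $8\nmid e$ and $n\geq 6$, then $\{1,3,5\}$ is solvable in $D$.
\end{thm}

Since $e$ divides $n/2$ (Lemma~\ref{lem.square}), part (b) applies whenever
$16\nmid n$, and part (a) contains Albert's theorem from Example~\ref{ex.albert}.
The proof of (a) is short enough that it may be known to experts.

\begin{thm} \label{thm.even}
If $n\geq4$ is even, then $\{1,3,n-1\}$ is solvable in $D$.
\end{thm}

We have not been able to decide the set excluded from Corollary~\ref{cor.ud8}.
The next theorem explains what is at stake.

\begin{thm} \label{thm.last}
For a central division $F$-algebra $D$ of degree $8$, the following are equivalent.

\smallskip
(a) The set $\{1,3,5,7\}$ is solvable in $D$.

(b) $D$ has a subfield that is neither $F$ nor maximal.

(c) $D$ has a subfield of degree $4$.

(d) $D_L$ is not a division algebra for some field extension $L/F$ of degree $\leq4$.
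\end{thm}

Our last result concerns field extensions. The theorems of Hermite and Joubert
remove the first and third coefficients in degrees $5$ and $6$;
see~\cite[Example 1.1]{ry}. In degree $7$ we can remove the third coefficient,
although not together with the first.

\begin{thm} \label{thm.septic}
Let $E/F$ be a separable field extension of degree $7$, with $\Char(F)\neq5,7$.
Then $E=F(x)$ for some $x$ with $\sigma^{(3)}(x)=0$.
\end{thm}

Theorem~\ref{thm.index} rests on Proposition~\ref{prop.pencil}. Over a splitting
field $L=F(\theta)$ of $D^{\otimes2}$, the algebra $D$ acquires a symplectic involution,
and all odd coefficients vanish on its skew elements. These elements form so
large a subspace that some polynomial $z(t)\in D[t]$ of small degree is skew at
$t=\theta$. The odd coefficients of $z(t)$ are then divisible by the minimal
polynomial of $\theta$, and we compare degrees. This last step is in the tradition of
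Springer's theorem on quadratic forms~\cite{springer} and of Coray's work on
cubics~\cite{coray}. Theorem~\ref{thm.index} is proved in Section~\ref{sect.index}.

Theorem~\ref{thm.even} is proved in Section~\ref{sect.even} with the trilinear form
that Belmans and Van den Bergh introduced in degree $5$. Our addition to their
argument is that in even degree the plane they need exists for reasons of parity.
Theorems~\ref{thm.eight} and~\ref{thm.last} are proved in Section~\ref{sect.eight}.
In Section~\ref{sect.septic} we deduce Theorem~\ref{thm.septic} from the theorem of
Alexeev and Schreieder~\cite{as} on cubic surfaces.

\section{Involutions and polynomials with coefficients in $D$}
\label{sect.method}

\subsection*{Preliminaries}
The eigenvalues of $x^{-1}$ are the inverses of those of $x$. Hence, for
$0\neq x\in D$ and $0<i<n$,
\begin{equation} \label{e.inverse}
\sigma^{(n-i)}(x^{-1})=\sigma^{(i)}(x)/\sigma^{(n)}(x)\, .
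\end{equation}
In particular, if $I\subset\{1,\dots,n-1\}$ is solvable, then so is $\{n-i : i\in I\}$.
The next two lemmas are standard.

\begin{lem} \label{lem.square}
The index of $D^{\otimes2}$ divides $n/2$.
\end{lem}

\begin{proof}
The algebra $D^{\otimes2}$ is Brauer equivalent to the exterior square $\lambda^2D$,
which has degree $n(n-1)/2$; see~\cite[\S3.A]{kmrt}. It is also split by a maximal
subfield of $D$. So its index divides $\gcd(n(n-1)/2,\,n)=n/2$.
\end{proof}

\begin{lem} \label{lem.skew}
Let $B$ be a central simple algebra of even degree $n$ over a field $L$, and suppose
that $B\otimes_L B$ is split. Then $B$ has an $L$-subspace $S$ of codimension
$n(n-1)/2$ on which $\sigma^{(i)}$ vanishes for every odd $i$.
\end{lem}

\begin{proof}
By~\cite[Theorem 3.1 and Corollary 2.8]{kmrt}, $B$ carries a symplectic involution
$\tau$. The space $S=\{x : \tau(x)=-x\}$ has dimension $n(n+1)/2$;
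see~\cite[Proposition 2.6]{kmrt}. Over a splitting field, $\tau(x)$ is conjugate to the
transpose of $x$, so $x$ and $\tau(x)$ have the same characteristic polynomial.
For $x\in S$ this gives $\sigma^{(i)}(x)=\sigma^{(i)}(-x)=(-1)^i\sigma^{(i)}(x)$.
\end{proof}

\subsection*{Interpolation}
Let $t$ be a central variable. If $z(t)\in D[t]$ has degree $\leq d$, then
$\sigma^{(i)}(z(t))$ is a polynomial in $F[t]$ of degree $\leq di$.

\begin{prop} \label{prop.pencil}
Let $L=F(\theta)$ be a field extension of degree $e$ that splits $D^{\otimes2}$, and
let $P(t)$ be the minimal polynomial of $\theta$. Let $d\geq0$ be an integer with
$2(d+1)\geq e$. Then there is a nonzero $z(t)\in D[t]$ of degree $\leq d$ such that
\[ P(t)\ \text{ divides }\ \sigma^{(i)}(z(t)) \quad\text{for every odd } i\, . \]
\end{prop}

\begin{proof}
Let $S\subset D_L$ be the subspace given by Lemma~\ref{lem.skew}. Consider the
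$F$-linear map
\[ \{z(t)\in D[t] : \deg z\leq d\}\longrightarrow D_L/S\, ,\qquad
z(t)\longmapsto z(\theta)+S\, . \]
Its source has dimension $(d+1)n^2\geq en^2/2$ over $F$, and its target has dimension
$en(n-1)/2$. So its kernel contains some $z(t)\neq0$. For odd $i$, the polynomial
$\sigma^{(i)}(z(t))\in F[t]$ takes the value $\sigma^{(i)}(z(\theta))=0$ at $t=\theta$.
It is therefore divisible by $P(t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm.index}}
\label{sect.index}

\subsection*{Reduction to degree $2^r$}
Write $D=D_2\otimes_F D'$, where $\deg D_2=2^r$ and $q=\deg D'$ is odd. Then
$\ind(D_2^{\otimes2})$ is the largest power of $2$ dividing $e$.

For an element $x$ of a central simple algebra put
\[ c_x(T)=\Nrd(1-Tx)=1+\sum_i\sigma^{(i)}(x)T^i\, . \]
The vanishing of $\sigma^{(i)}(x)$ for all odd $i<j$ is equivalent to the congruence
$c_x(T)\equiv c_x(-T) \pmod{T^j}$. For $x\in D_2$ we have $c_{x\otimes1}=c_x^{\,q}$,
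so such a congruence passes from $x$ to $x\otimes1$. Moreover, if $M\subset D_2$ is a
subfield of degree $2^{r-1}$ and $M'\subset D'$ is a maximal subfield, then
$M\otimes_F M'$ is a subfield of $D$ of degree $n/2$.

Thus it is enough to prove (a) when $n=2^r$ and $e\leq2$. Given (a), it is enough
to prove (b) when $n=2^r$ and $e=4$; here $n\geq8$ by Lemma~\ref{lem.square}.
In both cases we take for $L=F(\theta)$ a separable maximal subfield of the division
algebra Brauer equivalent to $D^{\otimes2}$. It has degree $e$ and splits
$D^{\otimes2}$. Let $P(t)$ be the minimal polynomial of $\theta$.

\subsection*{The case $e\leq2$}
Apply Proposition~\ref{prop.pencil} with $d=0$. We obtain $0\neq z\in D$ such that
each constant $\sigma^{(i)}(z)$, $i$ odd, is divisible by $P(t)$, and hence is $0$.
So the set of all odd indices is solvable. To construct the subfield we use the
following lemma.

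\begin{lem} \label{lem.subfield}
Suppose $n\geq4$ and the set of all odd indices is solvable in $D$. Then $D$ has
a subfield that is neither $F$ nor maximal.
\end{lem}

\begin{proof}
Let $x\neq0$ be a solution and $h(\lambda)$ its minimal polynomial. The polynomial
\eqref{e.charpoly} is even, and it is a power of the irreducible polynomial $h$.
Hence $h(-\lambda)=\pm h(\lambda)$. Since $h(0)\neq0$, the sign is $+$. Thus
$h(\lambda)=g(\lambda^2)$ for some $g\in F[\lambda]$, and $[F(x):F(x^2)]=2$.
If $F(x^2)\neq F$, then $F(x^2)$ is the subfield we want. Otherwise $F(x)$ has
degree $2<n$, and we take $F(x)$.
\end{proof}

We now show that $D$ has a subfield of degree $2^{r-1}$, by induction on $r$ and
over all fields at once. For $r=1$ take $F$. For $r\geq2$, let $M$ be a subfield as in
Lemma~\ref{lem.subfield}. Its centralizer $C$ is a central division $M$-algebra
of degree $2^r/[M:F]$, which is at least $2$ and less than $2^r$. Since $C$ is Brauer
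equivalent to $D_M$, we have $\ind(C\otimes_MC)\leq2$. By induction, $C$ has a
subfield of degree $\frac12\deg C$ over $M$. This subfield has degree $2^{r-1}$
over $F$, which proves (a).

\subsection*{The case $e=4$}
Apply Proposition~\ref{prop.pencil} with $d=1$, and write
\[ z(t)=z_0+tz_1\, ,\qquad s_i(t)=\sigma^{(i)}(z(t))\, . \]
For odd $i$, the polynomial $s_i$ has degree $\leq i$ and is divisible by the
quartic $P$. Therefore
\begin{equation} \label{e.s135}
s_1=0\, ,\qquad s_3=0\, ,\qquad s_5(t)=(\alpha+\beta t)P(t)
\end{equation}
for some $\alpha,\beta\in F$. Set
\[ x=\begin{cases} z(-\alpha/\beta) & \text{if } \beta\neq0\, ,\\
z_1 & \text{if } \beta=0\, .\end{cases} \]
Since $\sigma^{(i)}(z_1)$ is the coefficient of $t^i$ in $s_i$, in both cases
\eqref{e.s135} gives
\[ \sigma^{(1)}(x)=\sigma^{(3)}(x)=\sigma^{(5)}(x)=0\, . \]
If $x\neq0$, we are done. If $x=0$, then $z(t)=\ell(t)w$, where $0\neq w\in D$ and
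$0\neq\ell\in F[t]$ has degree $\leq1$. Now $s_i=\ell^{\,i}\sigma^{(i)}(w)$, and the
irreducible quartic $P$ does not divide $\ell^{\,i}$. Hence $\sigma^{(i)}(w)=0$ for every
odd $i$, and $w$ is a solution. This proves (b). \qed

\section{Proof of Theorem~\ref{thm.even}}
\label{sect.even}

Fix a separable maximal subfield $E\subset D$. There are finitely many fields $M$ with
$F\subsetneq M\subset E$, and the centralizer of each is a proper $F$-subspace of $D$.
Since $F$ is infinite, we can choose $r\in D$ outside all these centralizers. Then
\begin{equation} \label{e.r}
ru\neq ur \quad\text{for every } u\in E-F\, .
\end{equation}

\subsection*{The trilinear form}
Following~\cite{bv}, for $a,b,c\in E$ put
\[ T(a,b,c)=\Trd(arbrcr)-\Trd(brarcr)\, . \]
This trilinear form is invariant under cyclic permutations of its arguments and
vanishes when $a=b$. So it is alternating. The next lemma is~\cite[Lemma 4]{bv}.
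It is stated there in degree $5$, and we recall the computation to make clear that
the degree plays no role.

\begin{lem} \label{lem.bv}
Let $a,b\in E$ with $a\neq0$, and let $x=(arb-bra)a^{-1}$. Then $\sigma^{(1)}(x)=0$
and $\sigma^{(3)}(x)=T(a,b,b^2/a)$.
\end{lem}

\begin{proof}
Extend scalars to a separable closure of $F$, so that $D$ becomes the matrix algebra
and $E$ becomes the diagonal subalgebra, with primitive idempotents
$\varepsilon_1,\dots,\varepsilon_n$. Put $v=b/a$. The entries of $x$ are
\[ x_{ij}=a_i(v_j-v_i)r_{ij}\, . \]
The diagonal entries vanish. Hence $\sigma^{(1)}(x)=0$, and only the two $3$-cycles
contribute to each principal $3\times3$ minor. This gives
\begin{align*}
\sigma^{(3)}(x)&=-\sum_{i<j<l}(x_{ij}x_{jl}x_{li}+x_{il}x_{lj}x_{ji})\\
&=\sum_{i<j<l}\Delta_{ijl}\,(r_{ij}r_{jl}r_{li}-r_{il}r_{lj}r_{ji})\, ,
\end{align*}
where $\Delta_{ijl}=a_ia_ja_l(v_j-v_i)(v_l-v_i)(v_l-v_j)$.
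The last bracket in the sum equals $T(\varepsilon_i,\varepsilon_j,\varepsilon_l)$. By Vandermonde's
formula, $\Delta_{ijl}$ is the minor in rows $i,j,l$ of the $n\times3$-matrix with
columns $a$, $av$, $av^2$. As $T$ is alternating, the sum equals
$T(a,av,av^2)=T(a,b,b^2/a)$.
\end{proof}

\subsection*{The plane $W$}
The following observation is familiar from the study of singular lines of trilinear
forms; cf.~\cite{ds}. It is the only place where we use that $n$ is even.

\begin{lem} \label{lem.parity}
There is an element $u\in E-F$ such that $T(1,u,c)=0$ for every $c\in E$.
\end{lem}

\begin{proof}
The map $(b,c)\mapsto T(1,b,c)$ induces an alternating bilinear form on the quotient
space $E/F\cdot1$. This space has odd dimension $n-1$, so the form has a nonzero
radical.
\end{proof}

Fix such an element $u$, and let $W=F+Fu$.

\subsection*{Conclusion of the proof}
We finish with Haile's argument~\cite{haile}, in the form used in~\cite[Lemma 6]{bv}.
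By~\eqref{e.r}, the element $m=ru-ur$ is nonzero, hence invertible. The linear form
$a\mapsto\Trd(am^{-1})$ on the plane $W$ vanishes at some $a=\alpha+\beta u\neq0$.
Choose $b=\gamma+\delta u\in W$ with $\alpha\delta-\beta\gamma=1$. Then
\[ arb-bra=m \quad\text{and}\quad T(a,b,c)=T(1,u,c)=0 \ \text{ for all } c\in E\, . \]
By Lemma~\ref{lem.bv}, the nonzero element $x=ma^{-1}$ satisfies
$\sigma^{(1)}(x)=\sigma^{(3)}(x)=0$. Finally, $x^{-1}=am^{-1}$ has trace $0$, so
$\sigma^{(n-1)}(x)=0$ by~\eqref{e.inverse}. \qed

\section{Algebras of degree $8$}
\label{sect.eight}

\subsection*{Proof of Theorem~\ref{thm.eight}}
By Lemma~\ref{lem.square}, $\ind(D^{\otimes2})$ divides $4$. So $\{1,3,5\}$ is
solvable by Theorem~\ref{thm.index}(b), and $\{1,3,7\}$ is solvable by
Theorem~\ref{thm.even}. Passing to inverses, we see from~\eqref{e.inverse} that
$\{3,5,7\}$ and $\{1,5,7\}$ are solvable as well. These are all the three-element
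subsets of $\{1,3,5,7\}$. \qed

\begin{remark}
Theorem~\ref{thm.eight} does not extend to field extensions. Let $\Char(k)=0$, and let
$x$ be an element of the general field extension of degree $8$ with
$\sigma^{(1)}(x)=\sigma^{(3)}(x)=\sigma^{(5)}(x)=0$. Newton's formulas give
$\tr(x^3)=\tr(x^5)=0$. Then $x=0$ by~\cite[Theorem 1.7]{ry}, applied with
$n_1=m_1=3$ and $n_2=m_2=5$.
\end{remark}

\subsection*{Four subspaces}
The next proposition holds in every even degree. It is a twisted version of the
generic case of the four subspace problem~\cite{gp}.

\begin{prop} \label{prop.four}
Suppose there is a separable field extension $L/F$ of degree $4$ such that
$\ind(D_L)$ divides $n/2$. Then $D$ has a separable subfield of degree $n/2$.
\end{prop}

\begin{proof}
Let $Y$ be the $L$-variety of right ideals of $D_L$ of reduced dimension $n/2$, and let
$R$ be its Weil restriction to $F$. The assumption on the index says that
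$R(F)=Y(L)$ is nonempty. The variety $R$ is homogeneous under the group of units of
the $F$-algebra $D_L$. This group is an open subset of an affine space over the
infinite field $F$, so $R(F)$ is dense in $R$.

Over a separable closure $F_s$, write $D\otimes_FF_s=\End(V)$. A right ideal of reduced
dimension $n/2$ has the form $\Hom(V,U)$ with $\dim U=n/2$. Thus $R$ becomes
$\Gr(n/2,V)^4$, with one factor for each embedding of $L$ in $F_s$. Suppose
$U_1,\dots,U_4$ are pairwise complementary. Then $V=U_1\oplus U_2$, the subspace $U_3$
is the graph of an isomorphism $\phi\colon U_1\to U_2$, and $U_4$ is the graph of
$\phi g$ for an automorphism $g$ of $U_1$. The pairwise complementary quadruples for
which $g$ has distinct eigenvalues form a dense open set. Choose a right ideal
$J\in R(F)$ whose quadruple lies in this set, and put
\[ M=\{x\in D : xJ\subset J\}\, . \]
This is an $F$-subalgebra of $D$ defined by $F$-linear conditions. Hence
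$M\otimes_FF_s$ is the algebra of endomorphisms of $V$ preserving $U_1,\dots,U_4$.
Such an endomorphism has the form $y\oplus\phi y\phi^{-1}$, where $y\in\End(U_1)$
commutes with $g$. So $M\otimes_FF_s\simeq F_s[g]\simeq F_s^{\,n/2}$. Thus $M$ is an
\'etale subalgebra of degree $n/2$ of a division algebra, and is therefore a field.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm.last}}
(a) $\Rightarrow$ (b). This is Lemma~\ref{lem.subfield}.

\smallskip
(b) $\Rightarrow$ (c). The given subfield has degree $2$ or $4$. In the first case
its centralizer has degree $4$, and so contains a quadratic extension of its center
by Lemma~\ref{lem.square} and Theorem~\ref{thm.index}(a).

\smallskip
(c) $\Rightarrow$ (a). The centralizer of a subfield of degree $4$ is a quaternion
algebra. A nonzero pure quaternion $x$ in it is conjugate to $-x$, so
$\sigma^{(i)}(x)=0$ for all odd $i$.

\smallskip
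(c) $\Rightarrow$ (d). Take for $L$ the given subfield.

\smallskip
(d) $\Rightarrow$ (b). An extension of odd degree does not change the index of $D$, so
$[L:F]$ is $2$ or $4$. Since $\Char(F)\neq2$, the extension $L/F$ is separable.
If $[L:F]=2$, then $\ind(D_L)=4=\ind(D)/[L:F]$, and so $L$ embeds in $D$. If
$[L:F]=4$, apply Proposition~\ref{prop.four}. \qed

\subsection*{Refinements}
A quadratic extension of the center is enough to put us in the situation of
Theorem~\ref{thm.index}(a). This yields small solvable splitting fields.

\begin{cor} \label{cor.solvable}
Every central division $F$-algebra $D$ of degree $8$ is split by a separable extension
of $F$ of degree dividing $16$ whose Galois closure has solvable Galois group.
\end{cor}

\begin{proof}
There is an extension $K/F$ of degree $\leq2$ over which $D^{\otimes2}$ has index
$\leq2$. Indeed, if $\ind(D^{\otimes2})=4$, take a quadratic subfield of the
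underlying division algebra (Example~\ref{ex.albert}); otherwise take $K=F$.
Let $B$ be the division algebra Brauer equivalent to $D_K$. Its degree is $4$ or $8$.
By Theorem~\ref{thm.index}(a), $B$ has a subfield $M$ of degree $\frac12\deg B$ over
$K$. Then $B_M$ has index $2$ and is split by a quadratic extension $N/M$.
Each step of the tower $F\subset K\subset M\subset N$ has degree $1$, $2$ or $4$.
So $N/F$ is separable and solvable, and its degree divides $16$.
\end{proof}

\begin{remark}
Here is where our method stops. For $n=8$ and $e=4$, the polynomial $z(t)$ of
Section~\ref{sect.index} satisfies
\[ s_1=s_3=0\, ,\qquad s_5=P\,g_1\, ,\qquad s_7=P\,g_3\, , \]
where $\deg g_1\leq1$ and $\deg g_3\leq3$. A solution for $\{1,3,5,7\}$ would follow
if $g_1$ and $g_3$ had a common zero in $\mathbb{P}^1(F)$. The admissible $z(t)$ form a
vector space of dimension at least $16$, and we do not know how to choose $z(t)$ or
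the involution so that this happens.
\end{remark}

\section{Proof of Theorem~\ref{thm.septic}}
\label{sect.septic}

We use the following result~\cite[Theorem 1.2]{as}: a cubic form in four variables over
a field $F$ that has a nontrivial zero over an extension of degree prime to $3$ has a
nontrivial zero over $F$.

Write $E=F(\theta)$. Let $f$ be the minimal polynomial of $\theta$, with roots
$\theta_1,\dots,\theta_7$, and set
\[ g(t)=\sum_{|J|=4}\ \prod_{j\in J}(t-\theta_j)\ \in F[t]\, , \]
where $J$ runs over the four-element subsets of $\{1,\dots,7\}$. The leading coefficient of $g$ is
$35\neq0$. So $g$ is a quartic and has an irreducible factor of degree
$d\in\{1,2,4\}$. Let $\rho$ be a root of this factor and $F'=F(\rho)$. Since $f$ is
irreducible of degree $7$, we have $f(\rho)\neq0$. The element
$y=(\rho-\theta)^{-1}$ of $E\otimes_FF'$ has eigenvalues $(\rho-\theta_j)^{-1}$, and hence
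\[ \sigma^{(3)}(y)=-g(\rho)/f(\rho)=0\, . \]

Write $y=y_0+\rho y_1+\dots+\rho^{d-1}y_{d-1}$ with $y_i\in E$. Let $W\subset E$ be a
four-dimensional $F$-subspace containing all the $y_i$. The cubic form
$\sigma^{(3)}|_W$ has the nontrivial zero $y$ over $F'$, and $[F':F]$ is prime to $3$.
So $\sigma^{(3)}(x)=0$ for some $0\neq x\in W$. For $0\neq c\in F$ we have
$\sigma^{(3)}(c)=-35c^3\neq0$. Thus $x\notin F$, and $E=F(x)$ because $7$ is prime. \qed

\end{document}
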